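\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\um}{\underline{m}}
\newcommand{\ud}{\underline{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Prime Hopf algebras of GK-dimension one]
{A short proof and a correction of Liu's classification
of prime Hopf algebras of GK-dimension one}
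\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained classification of the prime Hopf
algebras of GK-dimension one that have a character whose order is the
PI-degree and whose invariant components are domains. This class was
introduced and studied by G.~Liu. Our proof uses no theory of Nichols
algebras, and it constructs the non-pointed examples with very little
computation. It also shows that Liu's list is incomplete: two of his
three families need further integer parameters. We supply the missing
Hopf algebras and determine exactly when the original statement holds.
\end{abstract}

\maketitle

\section{Introduction}

The base field $\kk$ is algebraically closed of characteristic zero.
Hopf algebras are taken to be affine, with bijective antipode.

\subsection{Motivation}
The classification of prime regular Hopf algebras of GK-dimension one
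was begun by Lu, Wu and Zhang \cite{LWZ}. After Liu found further
examples \cite{Li09}, Brown and Zhang \cite{BZ} settled two extreme
cases. Wu, Liu and Ding \cite{WLD} settled the rest and discovered the
non-pointed Hopf algebras $D(m,d,\xi)$. Liu \cite{Li} then replaced
regularity by two of its consequences, and arrived at ``fraction
versions'' of the regular examples. See \cite{BZ2} for a survey.

We know of no treatment of this larger class other than \cite{Li}, and
the proof there is long for three reasons. First, it runs through much
of \cite{BZ} and \cite{WLD}, whose arguments must be rechecked without
regularity. Second, it finds generators in a finite-dimensional quotient
by means of Angiono's deep theorem on generation in degree one
\cite{An}, and then has to lift them. Third, both the existence and the
uniqueness of the non-pointed examples are established by long
computations. Even in the regular case, the verification of the Hopf
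algebra axioms takes ten pages of \cite{WLD}. Our aim is a proof that
avoids all three.

\subsection{Setting}
Let $H$ be a prime Hopf algebra of GK-dimension one. An algebra map
$\pi:H\to\kk$ gives two winding automorphisms $(\pi\ot\id)\D$ and
$(\id\ot\pi)\D$, whose fixed rings are called the \emph{invariant
components}. Liu's hypotheses are the following.
\begin{itemize}
\item[(Hyp1)] There is an algebra map $\pi:H\to\kk$ whose order under
convolution is the PI-degree of $H$.
\item[(Hyp2)] The invariant components of this $\pi$ are domains.
\end{itemize}
Theorem 7.1 of \cite{Li} asserts that such an $H$ belongs to one of three
families $T(\um,t,\xi)$, $B(\um,\omega,\gamma)$ and $D(\um,d,\gamma)$.
All our references to \cite{Li} are to its arXiv version.

\emph{As printed, this assertion is false.} Each algebra in the list has
skew primitive generators $y_1,\dots,y_\theta$, with
$\D(y_i)=1\ot y_i+y_i\ot h_i$, and the $h_i$ are positive powers of a
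single group-like element. The hypotheses do not force this, and
Example~\ref{ex} gives counterexamples, one of PI-degree $6$.

Our main result, Theorem~\ref{main}, is the corrected classification
under the same hypotheses. It keeps the three families, but in $B$ and
$D$ each $h_i$ carries an integer parameter of its own.
Proposition~\ref{compare} then shows that the condition on the $h_i$ is
the only obstruction. Thus we prove the printed statement in every case
in which it is true, including the regular case.

\subsection{Strategy and organization}
The framework comes from earlier work. The bigrading by winding
automorphisms, the automorphism $\sigma$, the commutation rule
\eqref{comm} and the division into an additive and a multiplicative case
are due to Brown and Zhang \cite{BZ}. The Hopf subalgebra that we call
$L$, the elements $u_k$ and the shape of their relations come from
\cite{WLD}. Fractions and the three families come from \cite{Li}. We
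prove everything that we use from this framework. The simplification
comes from three further observations.

The first is that a tangent vector to the curve defined by an invariant
component gives a skew derivation of $L$. It is well known that, on a
commutative domain, a derivation twisted by an automorphism $\phi\ne\id$
is a rational multiple of $\id-\phi$; see \cite{EW} for the related study
of pointed Hopf actions on fields. Here this fact becomes one identity,
\eqref{key}, which yields both the fraction and the skew primitive
generators. It replaces Angiono's theorem and the lifting step.

The second is that a tensor is nearly determined by how it commutes with
the elements $\D(y_i)$. This determines the coproduct of the one
remaining generator $u$ (Lemma~\ref{rigid}). In the same way, most terms
of $\D(u)^2$ cancel without being computed (Lemma~\ref{diag}), and what
remains is the orthogonality of characters of a cyclic group.

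The third is that the non-pointed examples are subalgebras of an evident
quadratic extension of a localization of $B$. Associativity is then
automatic, and the antipode exists for a formal reason.

Section 2 sets up the bigrading, Section 3 treats fractions, and
Section 4 constructs the examples. The subalgebra $L$ is determined in
Section 5, and $H$ is recovered from it in Section 6. Section 7 contains
the main theorem and the comparison with \cite{Li}.

\section{Preliminaries}

\subsection{Standard facts}
Besides elementary algebra, the proof of the main theorem uses only the
following results.
\begin{itemize}
\item[(F1)] An affine prime algebra of GK-dimension one is a finite
module over its center, which is an affine domain \cite{SW}. Its rank
over the center is the square of its PI-degree \cite[Chapter 13]{MR}.
\item[(F2)] A domain of GK-dimension one over $\kk$ is commutative. This
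follows from Tsen's theorem; see \cite[Lemma 4.5]{GZ}.
\item[(F3)] A commutative affine Hopf domain of dimension one is $\kk[x]$
with $x$ primitive, or $\kk[x^{\pm1}]$ with $x$ group-like
\cite[Theorem 20.5]{Hu}.
\item[(F4)] If $ab=qba$ and $q$ is a primitive $e$th root of unity, then
$(a+b)^e=a^e+b^e$. For $r<e$, all $q$-binomial coefficients in the
expansion of $(a+b)^r$ are nonzero \cite[Section IV.2]{Ka}.
\end{itemize}

\subsection{The bigrading}
Let $H$ be a Hopf algebra and $\pi:H\to\kk$ an algebra map of finite
order $n$. The winding automorphisms $\lambda=(\pi\ot\id)\D$ and
$\rho=(\id\ot\pi)\D$ commute, have order $n$, and satisfy
\begin{gather*}
\D\lambda=(\lambda\ot\id)\D,\qquad \D\rho=(\id\ot\rho)\D,\qquad
(\rho\ot\id)\D=(\id\ot\lambda)\D,\\
\rho S=S\lambda^{-1},\qquad \lambda S=S\rho^{-1},\qquad
\e\lambda=\e\rho=\pi.
\end{gather*}
Fix a primitive $n$th root of unity $\zeta$. For $i,j\in\Z_n$, let
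$H^l_i$ be the $\zeta^i$-eigenspace of $\lambda$, let $H^r_j$ be the
$\zeta^j$-eigenspace of $\rho$, and put $H_{ij}=H^l_i\cap H^r_j$. Then
$H=\bigoplus H_{ij}$ is a bigraded algebra, and
\begin{equation}\label{bigr}
\D(H_{ij})\subseteq\bigoplus_r H_{ir}\ot H_{rj},\qquad
S(H_{ij})=H_{-j,-i},\qquad \e(H_{ij})=0\ \ (i\ne j).
\end{equation}
The $n$ characters $\e\lambda^k$ are distinct, hence linearly
independent, so $\e(H_{ii})\neq0$ for every $i$. Apply the antipode
axioms to an element of $H_{ii}$ of counit $1$. This gives
$1\in H^l_iH^l_{-i}$ and $1\in H^r_{-i}H^r_i$, so both gradings are
strong. We write
\[
A=H^l_0,\qquad C=H_{00}.
\]
The invariant components are $A$ and $H^r_0=S(A)$. By strong grading, $H$
is a finite $A$-module.

\begin{lemma}\label{sigma}
Suppose that $A$ is a commutative domain.
\begin{enumerate}
\item A nonzero element of $H^l_i$ is not a zero divisor in $H$. A
nonzero element of $H^l_i\ot H^r_j$ is not a zero divisor in $H\ot H$.
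\item There is an automorphism $\sigma$ of $A$, with $\sigma^n=\id$, such
that $ba=\sigma^i(a)b$ for $a\in A$ and $b\in H^l_i$. It preserves $\e$
and each $H_{0j}$.
\item $H$ is prime of PI-degree $n$ if and only if $\sigma$ has order
$n$. In that case the center of $H$ is $A^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $H=\bigoplus H^l_i$ and $H\ot H=\bigoplus H^l_i\ot H^r_j$ are
strongly graded, and their identity components $A$ and $A\ot S(A)$ are
domains. If $a,b$ are nonzero and homogeneous in such a ring, there are
homogeneous $a^*,b^*$ such that $a^*a$ and $bb^*$ are nonzero of degree
zero. Hence $ab\neq0$.

(2) The $A$-bimodule $H^l_1$ is invertible, so its endomorphisms as a
module on one side are exactly the multiplications on the other side.
As $A$ is commutative, the left and the right multiplications therefore
form the same ring of operators. This defines $\sigma$, and
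$H^l_i=(H^l_1)^i$ gives the formula and $\sigma^n=\id$. For the last
assertion take $b\in H_{11}$ with $\e(b)=1$.

(3) The subalgebra $A^\sigma$ is central, and $H$ has rank
$n\cdot\operatorname{ord}\sigma$ over it. If $H$ is prime of PI-degree
$n$, this rank is at least $n^2$, so $\sigma$ has order $n$. Conversely,
let $\sigma$ have order $n$ and take $0\ne b\in H^l_1$. Inverting the
nonzero elements of $A^\sigma$ turns $H$ into the cyclic algebra
$\bigoplus_{i=0}^{n-1}\Frac(A)b^i$, which is central simple of degree $n$
over $\Frac(A^\sigma)$. The remaining assertions follow.
\end{proof}

\subsection{The Hopf subalgebra $L$}\label{ssL}
Now let $H$ be prime of GK-dimension one, and let $\pi$ satisfy (Hyp1)
and (Hyp2). By (F2), $A$ is commutative, so Lemma~\ref{sigma} applies.
Let $m$ be the order of $\rho|_A$ and put $t=n/m$.

\begin{lemma}\label{rank}
\begin{enumerate}
\item $A$ and $C$ are affine of dimension one. The automorphisms
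$\rho|_A$ and $\sigma^t$ generate the same group, and $\sigma|_C$ has
order $t$.
\item $H_{ij}\ne0$ if and only if $t\mid j-i$. In that case $H_{ij}$ is
isomorphic, as a left $C$-module, to a nonzero ideal of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The center $A^\sigma$ is stable under $S$, so it lies in $A\cap S(A)=C$.
By (F1), $A$ and $C$ are finite over it. Since $\rho$ fixes $A^\sigma$,
Galois theory gives $\rho|_A\in\langle\sigma\rangle$. Thus
$\langle\rho|_A\rangle=\langle\sigma^t\rangle$ and $C=A^{\sigma^t}$,
which proves (1).

As $A$ is a domain, the $j$ with $H_{0j}\neq0$ form a subgroup of $\Z_n$,
of order $m$. Right multiplication by a nonzero element of $H_{kl}$
embeds $H_{ij}$ in $H_{i+k,j+l}$. Taking $k=l$ gives the first part of
(2), and taking $(k,l)=(-i,-j)$ gives the second.
\end{proof}

For $i,j\in\Z_m$ put
\[
L_{ij}=H_{it,jt},\qquad L=\bigoplus_{i,j}L_{ij},\qquad A_j=L_{0j}.
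\]
By \eqref{bigr} and Lemma~\ref{rank}, $L$ is a Hopf subalgebra containing
$A=\bigoplus A_j$, and $C$ is central in $L$. (In \cite{WLD,Li}, $L$ is
denoted by $\widetilde H$.) Moreover, there is a primitive $m$th root of
unity $\gamma$ such that $\sigma^t$ acts on $A_j$ as $\gamma^{-j}$.

Choose nonzero $v\in L_{01}$ and $w\in L_{11}$, so that $vw=\gamma wv$.
Every element of $L_{ij}$ is a $\Frac(C)$-multiple of $v^{j-i}w^i$, with
exponents taken in $\{0,\dots,m-1\}$. Therefore
\begin{equation}\label{comm}
ab=\gamma^{jk-il}\,ba\qquad(a\in L_{ij},\ b\in L_{kl}).
\end{equation}

\begin{lemma}\label{diag}
If $X\in\bigoplus_r L_{ir}\ot L_{ri}$ and $\D(v)X=\gamma^iX\D(v)$, then
$X\in L_{ii}\ot L_{ii}$.
\end{lemma}

\begin{proof}
Write $X=\sum X_r$ accordingly. Since
$\D(v)\in\bigoplus_k L_{0k}\ot L_{k1}$ and
$\gamma^{ki}\gamma^{r-ki}=\gamma^r$ for every $k$, formula \eqref{comm}
gives $\D(v)X_r=\gamma^rX_r\D(v)$. Hence
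$\sum_r(\gamma^r-\gamma^i)X_r\D(v)=0$, and $\D(v)$ can be cancelled by
Lemma~\ref{sigma}(1).
\end{proof}

\section{Fractions}

\subsection{Definition and coordinates}

\begin{definition}
A \emph{fraction} of $m$ is a list $\um=(m_1,\dots,m_\theta)$ of positive
integers, nonzero modulo $m$, that generate the group $\Z_m$ and satisfy
$m\mid m_im_j$ for $i\neq j$. We write $e_i$ for the order of $m_i$ in
$\Z_m$. For $m=1$ the list is empty.
\end{definition}

\begin{lemma}\label{frac}
We have $\Z_m=\bigoplus_i\langle m_i\rangle$ and $(m_i,e_i)=1$. In
particular, the $e_i$ are pairwise coprime and their product is $m$.
\end{lemma}

\begin{proof}
Write $1=\sum a_im_i$ in $\Z_m$. Then $m_j=a_jm_j^2$. So multiplication
by $a_jm_j$ is the identity on $\langle m_j\rangle\cong\Z_{e_j}$ and is
zero on the other $\langle m_i\rangle$.
\end{proof}

Thus our definition agrees with \cite[Definition 3.1]{Li}, except that
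terms with $e_i=1$ are allowed there. Such terms only add generators
lying in the subalgebra $C$, which we always include.

Each $k\in\Z_m$ is uniquely $\sum k_im_i$ with $0\le k_i<e_i$. For
commuting elements $y_1,\dots,y_\theta$ we write
$\by^k=\prod y_i^{k_i}$. If $\gamma$ is a primitive $m$th root of unity,
then $\gamma_i=\gamma^{-m_i^2}$ is a primitive $e_i$th root of unity, and
\[
\gamma^{-km_i}=\gamma_i^{k_i},\qquad
\gamma^{-kl}=\prod_i\gamma_i^{k_il_i}.
\]
In particular, $km_i\ne0$ in $\Z_m$ if and only if $k_i\neq0$.

\subsection{An identity}
For group-like elements $z_1,\dots,z_\theta\neq1$ of $\kk[x^{\pm1}]$ and
$k\in\Z_m$, put
\[
P_k=\frac1m\sum_{l\in\Z_m}\gamma^{-kl}\,\mathbf z^l
=\frac1m\prod_i\frac{1-z_i^{e_i}}{1-\gamma_i^{k_i}z_i}.
\]
Since $\sum_k\gamma^{kl}=m\delta_{l0}$, we have
\begin{equation}\label{P}
\sum_kP_k=1,\qquad \e(P_k)=\delta_{k0},\qquad
\sum_kP_k\ot P_{-k}=\D(P_0).
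\end{equation}

\section{The examples}

The following criterion will apply to all three families.

\begin{lemma}\label{crit}
Let $H=\bigoplus_{i\in\Z_n}H_i$ be a Hopf algebra that is graded as an
algebra, with $\D(H_i)\subseteq H_i\ot H$. Suppose that $H_0$ is a
commutative affine domain of dimension one. Suppose also that there are
$0\ne u\in H_1$ and an automorphism $\sigma$ of $H_0$ of order $n$ with
$ua=\sigma(a)u$ for $a\in H_0$. Then $H$ is prime of GK-dimension one and
satisfies \emph{(Hyp1)} and \emph{(Hyp2)}.
\end{lemma}

\begin{proof}
The automorphism $\lambda$ that multiplies $H_i$ by $\zeta^i$ has order
$n$ and satisfies $\D\lambda=(\lambda\ot\id)\D$. So it is the left
winding automorphism of $\pi=\e\lambda$, and Lemma~\ref{sigma}(3)
applies.
\end{proof}

The two pointed families come from the standard construction of quantum
linear spaces and their liftings \cite{AS,BDG}. Let $G$ be an abelian
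group with elements $h_i$ and characters $\chi_i$, such that
$\chi_i(h_j)=1$ for $i\ne j$ and $\chi_i(h_i)$ has order $e_i$. Form the
skew group algebra $\kk[y_1,\dots,y_\theta]\#G$, with $y_iw=\chi_i(w)wy_i$
for $w\in G$. It is a Hopf algebra in which $G$ is group-like and
\begin{equation}\label{skew}
\D(y_i)=1\ot y_i+y_i\ot h_i.
\end{equation}
By (F4),
\begin{equation}\label{power}
\D(y_i^{e_i})=1\ot y_i^{e_i}+y_i^{e_i}\ot h_i^{e_i}.
\end{equation}

In each example, $H_0$ will have the form
\[
A=C[y_1,\dots,y_\theta]/(y_i^{e_i}-c_i)=\bigoplus_{k\in\Z_m} C\by^k,
\]
where $C$ is $\kk[x]$ or $\kk[x^{\pm1}]$ and each $c_i\in C$ has a simple
zero. Such an algebra is a domain. Indeed, the polynomials $Y^{e_i}-c_i$
are irreducible over $K=\kk(x)$ by Eisenstein's criterion, and their
degrees are pairwise coprime, so $K\ot_CA$ is a field.

\subsection{The Hopf algebras $T(\um,t,\xi)$}
Let $n=mt$ and let $\xi$ be a primitive $n$th root of unity. We need only
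the fractions of the form $m_i=m_0m/e_i$, with $(m_0,m)=1$. The algebra
$T=T(\um,t,\xi)$ is generated by $g$ and commuting elements
$x,y_1,\dots,y_\theta$, with relations
\[
g^n=1,\qquad y_i^{e_i}=x,\qquad xg=\xi^mgx,\qquad y_ig=\xi^{m/e_i}gy_i.
\]
Here $g$ is group-like, $x$ is primitive, and \eqref{skew} holds with
$h_i=g^{tm_i}$. If $m>1$, then $x$ is redundant, and $T$ is a Hopf algebra
because the elements $y_i^{e_i}-y_j^{e_j}$ are primitive by
\eqref{power}. If $m=1$, then $T$ is the cocommutative Hopf algebra
$\kk[x]\#\Z_t$.

We have $T=\bigoplus_{i\in\Z_n}Ag^i$. Conjugation by $g$ has order $n$ on
$A$, because $m$ and the $m/e_i$ have no common factor. So
Lemma~\ref{crit} applies. These algebras are among those of
\cite[Subsection 4.1]{Li}; for $\theta\geq2$ they go back to
\cite[Example 7.3]{BZ}.

\subsection{The Hopf algebras $B(\um,\omega,\gamma;\ud)$}
Let $\um$ be any fraction of $m$, let $\gamma$ be a primitive $m$th root
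of unity, and let $\omega,d_1,\dots,d_\theta\in\Z$. Put
\[
G=\langle x,g\mid xg=gx,\ g^m=x^\omega\rangle,\qquad h_i=x^{d_i}g^{m_i},
\]
and require that every $h_i$ have infinite order. The algebra
$B=B(\um,\omega,\gamma;\ud)$ is generated by $\kk G$ and commuting
elements $y_1,\dots,y_\theta$, with relations
\[
y_ix=xy_i,\qquad y_ig=\gamma^{m_i}gy_i,\qquad y_i^{e_i}=1-h_i^{e_i}.
\]
By \eqref{power}, it is a Hopf algebra with coproduct \eqref{skew}. Each
$h_i^{e_i}$ is a nontrivial power of $x$, and
$B=\bigoplus_{i\in\Z_m}Ag^i$. So Lemma~\ref{crit} applies with $n=m$. In
the notation of Subsection~\ref{ssL} we have $L=B$ and
$L_{i,i+k}=C\by^kg^i$, with the same $\gamma$.

The algebra $B(\um,\omega,\gamma)$ of \cite[Subsection 4.3]{Li} is the
case $\omega>0$, $\ud=0$.

\subsection{The Hopf algebras $D(\um,\ud,\gamma)$}\label{ssD}
Let $d_1,\dots,d_\theta$ be nonzero integers. Put
$B=B(\um,0,\gamma;\ud)$ and $z_i=x^{d_i}$, so that
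\[
g^m=1,\qquad h_i=z_ig^{m_i},\qquad y_i^{e_i}=1-z_i^{e_i}.
\]
Choose $\xi_i\in\kk$ with $\xi_i^2=\gamma^{m_i}$ and $\xi_i^{e_i}=-1$.
Then
\[
\sigma(x)=x^{-1},\qquad\sigma(g)=g,\qquad
\sigma(y_i)=\xi_i^{-1}z_i^{-1}y_i
\]
defines an algebra automorphism of $B$ whose square is $b\mapsto gbg^{-1}$.
It extends to $KB=K\ot_CB$. For any $0\neq f\in C$ with $\sigma(f)=f$ we
can therefore form the associative algebra
\[
Q_f=KB\oplus KBu,\qquad ub=\sigma(b)u,\qquad u^2=fg.
\]
For $k\in\Z_m$ put
\[
u_k=\prod_i\frac{y_i^{k_i}}
{(1-\gamma_iz_i)(1-\gamma_i^2z_i)\cdots(1-\gamma_i^{k_i}z_i)}\;u
\ \in Q_f.
\]
Any $e_i$ consecutive factors $1-\gamma_i^rz_i$ have product $y_i^{e_i}$.
So this expression does not change if $e_i$ is added to $k_i$, and we get
\begin{equation}\label{rel}
\begin{gathered}
u_kx=x^{-1}u_k,\qquad u_kg=\gamma^kgu_k,\\
y_iu_{k-m_i}=(1-\gamma^{-km_i}z_i)u_k=\xi_iz_iu_{k-m_i}y_i.
\end{gathered}
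\end{equation}
Next, $\sigma$ sends $y_i/(1-\gamma_i^rz_i)$ to
$-\xi_i^{-1}\gamma_i^{-r}y_i/(1-\gamma_i^{-r}z_i)$. Since
$mP_0=\prod_i y_i^{e_i}/(1-z_i)$, it follows that
\begin{equation}\label{prod}
u_ku_l=\frac{\kappa_lf}{mP_0}\prod_i
\frac{y_i^{k_i+l_i+e_i}}{\prod_{r=-l_i}^{k_i}(1-\gamma_i^rz_i)}\;g,
\qquad
\kappa_l=\prod_i(-\xi_i)^{-l_i}\gamma_i^{-l_i(l_i+1)/2}.
\end{equation}
The scalar $\kappa_l$ depends only on the $l_i$ modulo $e_i$, because
$(-\xi_i)^{e_i}=(-1)^{e_i+1}=\gamma_i^{e_i(e_i+1)/2}$. Taking
$l_i=e_i-k_i$, we obtain
\begin{equation}\label{opp}
u_ku_{-k}=\kappa_{-k}\,\frac f{P_0}\,P_k\,g,\qquad
\kappa_k\kappa_{-k}=\gamma^{k^2}.
\end{equation}

The coproduct of $u_j$ will be
\[
\Phi_j=\sum_{k\in\Z_m}u_k\ot u_{j-k}g^k\ \in Q_f\ot Q_f.
\]

\begin{lemma}\label{Phi}
The relations \eqref{rel} remain true when each $u_j$ is replaced by
$\Phi_j$ and each element of $B$ by its coproduct. In particular,
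$\Phi_0\D(b)=\D(\sigma(b))\Phi_0$ for all $b\in B$.
\end{lemma}

\begin{proof}
The relations involving $x$ and $g$ are clear. Fix $i$, and write $z=z_i$
and $q=\gamma^{-m_i}$. By \eqref{rel}, the left coefficient of
$u_k\ot u_{j-k}g^k$ in $\D(y_i)\Phi_{j-m_i}$ is
\[
1\ot(1-q^{j-k}z)+(1-q^kz)\ot q^{j-k}z=\D(1-q^jz).
\]
Its left coefficient in $\xi_i\Phi_{j-m_i}\D(y_i)$ is
\[
1\ot q^k(z^{-1}-q^{j-k})+(z^{-1}-q^k)\ot z^{-1}=\D(z^{-1}-q^j).
\]
In each line the first term comes from $1\ot y_i$ and the summand of
index $k$, and the second from $y_i\ot h_i$ and the summand of index
$k-m_i$.
\end{proof}

We have $\sigma(P_0)=x^{-\sum(e_i-1)d_i}P_0$. Hence, for $s\in\Z$, the
element $x^{-s}P_0$ is fixed by $\sigma$ if and only if
\begin{equation}\label{parity}
\sum_i(e_i-1)d_i=2s.
\end{equation}
Assume now that this sum is even, and take $f=x^{-s}P_0$. Define
\[
D=D(\um,\ud,\gamma)=B\oplus M\subseteq Q_f,\qquad
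M=\bigoplus_{j,k\in\Z_m}Cu_jg^k.
\]

\begin{proposition}\label{Dhopf}
$D$ is a Hopf algebra with Hopf subalgebra $B$, in which
$\D(u_j)=\Phi_j$ and $\e(u_j)=\delta_{j0}$. It is prime of GK-dimension
one and satisfies \emph{(Hyp1)} and \emph{(Hyp2)}.
\end{proposition}

\begin{proof}
\emph{Step 1: $D$ is a subalgebra.} By \eqref{rel}, $M$ is a
$B$-bimodule. Put $N=1+\lfloor(k_i+l_i)/e_i\rfloor$. The $i$th numerator
in \eqref{prod} is $(1-z_i^{e_i})^Ny_i^{(k+l)_i}$. The $i$th denominator
has at most $Ne_i$ consecutive factors, so it divides $(1-z_i^{e_i})^N$.
Therefore $u_ku_l\in C\by^{k+l}g$, and $MM\subseteq B$.

\emph{Step 2: the coalgebra structure.} For $c\in C$ put
$\D(cu_jg^k)=\D(c)\Phi_j\D(g^k)$ and $\e(cu_jg^k)=\e(c)\delta_{j0}$. The
elements $U_{kj}=u_{j-k}g^k$ satisfy
\begin{equation}\label{matrix}
\D(U_{kj})=\sum_rU_{kr}\ot U_{rj},\qquad\e(U_{kj})=\delta_{kj}.
\end{equation}
So $M$ is a direct sum of matrix coalgebras, one for each matrix $x^aU$
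with $a\in\Z$.

\emph{Step 3: $\e$ and $\D$ are multiplicative.} For $\e$ this follows
from \eqref{rel}, Step 1, \eqref{opp} and \eqref{P}. By Lemma~\ref{Phi},
$\D$ is a map of $B$-bimodules. Given $a,b\in M$, there are nonzero
$c,c'\in C$ with $ca\in Bu$ and $bc'\in uB$. As $\D(c)$ and $\D(c')$ are
not zero divisors in $B\ot B$, it remains only to prove that
$\Phi_0^2=\D(u^2)$.

In the bigrading of $B$, the term $u_ku_l\ot u_{-k}g^ku_{-l}g^l$ of
$\Phi_0^2$ lies in $L_{1,1+k+l}\ot L_{1+k+l,1}$. For $0\neq v\in L_{01}$
we have $\sigma^2(v)=\gamma^{-1}v$, so Lemma~\ref{Phi} gives
$\D(v)\Phi_0^2=\gamma\Phi_0^2\D(v)$. By Lemma~\ref{diag}, applied to $B$,
the terms with $k+l\ne0$ add up to zero. Now \eqref{opp} and \eqref{P}
give
\[
\Phi_0^2=\sum_k\gamma^{-k^2}u_ku_{-k}\ot u_{-k}u_k
=\D(x^{-s}g)\sum_kP_k\ot P_{-k}=\D(u^2).
\]

\emph{Step 4: the antipode.} The $m^2\times m^2$ matrix
$(U\ot I)(I\ot U)$ has entries $U_{kj}U_{k'j'}$. They lie in the Hopf
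algebra $B$ and satisfy identities of the form \eqref{matrix}, so this
matrix is invertible. Hence $U\ot I$ has a right inverse and $I\ot U$ has
a left inverse, and so $U$ is invertible. Extend the antipode of $B$ by
sending the entries of $x^aU$ to those of $(x^aU)^{-1}$. This is an
antipode for $D$. The same argument, applied to the transpose of $U$,
gives an antipode for $D^{\mathrm{cop}}$. So the antipode is bijective.

Finally, grade $D$ by $\Z_{2m}$, with $\deg A=0$, $\deg u_j=1$ and
$\deg g=2$. On $A$, the automorphism $\sigma$ inverts $x$ and its square
has order $m$. So it has order $2m$, and Lemma~\ref{crit} applies.
\end{proof}

\begin{remark}\label{dict}
(1) For $m=1$, $D$ is the group algebra of the infinite dihedral group.
For $m>1$ it is not pointed, by Step 2.

(2) The scalar $\xi_i$ is unique unless $e_i$ is even, which happens for
at most one $i$. Replacing $u$ by $ug^{m/2}$ then changes its sign. So
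$D$ does not depend on the choice of the $\xi_i$.

(3) The algebra $D(\um,d,\gamma)$ of \cite[Subsection 4.4]{Li} is the case
$d_i=dm_i$ with $d>0$; the generator called $g$ there is our $x^dg$.
Under this substitution, \eqref{rel}, \eqref{prod} and $\Phi_j$ become
the relations and the coproduct given there. The bracket
$[k_i,e_i-2-l_i]_{m_i}$ used there is the product of the
$e_i-1-(k+l)_i$ factors $1-\gamma_i^rz_i$, starting at $r=k_i+1$, that
survive cancellation in \eqref{prod}. Those relations show that the
elements $\by^kg^j$ and $u_kg^j$ span that algebra over $C$. Since they
form a $C$-basis of ours, the two algebras are isomorphic. Of the two
parity conditions imposed there, one is \eqref{parity}, and the other
follows from $(m_i,e_i)=1$.
\end{remark}

\section{The ideal case}

In this section and the next, $H$ is a prime Hopf algebra of GK-dimension
one satisfying (Hyp1) and (Hyp2), with the notation of Section 2. Here we
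determine $L$. This settles the case $t=1$, where $H=L$, which is one of
the two cases called ideal in \cite{Li}. The other, $m=1$, needs no
separate treatment.

\subsection{Group-like elements}
If $a\in L_{ii}$, then $va=\gamma^iav$ by \eqref{comm}, so
$\D(a)\in L_{ii}\ot L_{ii}$ by Lemma~\ref{diag}. Thus every $L_{ii}$ is a
subcoalgebra, and $C$ is a Hopf subalgebra. By (F3), $C=\kk[x]$ or
$C=\kk[x^{\pm1}]$. We call $H$ \emph{additive} or \emph{multiplicative}
accordingly. As $C$ is a principal ideal domain, each nonzero $H_{ij}$ is
free of rank one over $C$, by Lemma~\ref{rank}. Each $H_{ii}$ has a
generator of counit $1$.

The degree comparison in the next proof is taken from \cite{WLD,Li}.

\begin{lemma}\label{gl}
Let $H_{ii}=Cu$ with $\e(u)=1$. Then the component of $\D(u)$ in
$H_{ii}\ot H_{ii}$ is $u\ot u$. In particular, $L_{11}=Cg$ for a
group-like element $g$.
\end{lemma}

\begin{proof}
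Write the component as $F(u\ot u)$ with $F\in C\ot C$. The counit axiom
gives $(\e\ot\id)(F)=1$. Coassociativity, read in $H_{ii}^{\ot3}$, gives
\[
(\D\ot\id)(F)\,(F\ot1)=(\id\ot\D)(F)\,(1\ot F).
\]
Let $N$ be the highest exponent of $x$ in the first tensor factor of $F$.
The corresponding exponents on the two sides are $2N$ and $N$, so $N=0$.
In the multiplicative case the same holds for the lowest exponent. Hence
$F\in1\ot C$, and so $F=1\ot1$. The last assertion follows because
$L_{11}$ is a subcoalgebra.
\end{proof}

Fix such a $g$. Then $L_{i,i+j}=A_jg^i$, the element $g^m$ is a
group-like of $C$, and $ag=\gamma^jga$ for $a\in A_j$.

\subsection{Skew primitive elements}
The ideal $A^+=A\cap\ker\e$ is graded and contains every $A_j$ with
$j\ne0$. Call $p\in\Z_m$ \emph{essential} if $p\neq0$ and
$A_p\not\subseteq(A^+)^2$.

\begin{lemma}\label{der}
Let $p$ be essential. Then there are $y\in A_p$ and a linear map
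$\partial:L\to L$ with the following properties.
\begin{enumerate}
\item $\D\partial=(\id\ot\partial)\D$,
$\partial(L_{ij})\subseteq L_{i,j-p}$, $\partial(ag)=\partial(a)g$ for
$a\in L$, and $\partial(y)=1$.
\item If $jp=0$ in $\Z_m$, then $\partial(A_j)=0$.
\item If $jp\ne0$ in $\Z_m$, then $\partial$ is injective on $A_j$, and
$A_j=yA_{j-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonzero linear map $\eta:A\to\kk$ that vanishes on $(A^+)^2$ and
on every $A_j$ with $j\neq p$. Then $\eta(ab)=\eta(a)\e(b)+\e(a)\eta(b)$
on $A$. Extend $\eta$ to $L$ by $\eta(ag^i)=\eta(a)$. This is consistent,
since $\eta(ag^m)=\eta(a)$ for $a\in A$. Conjugation by $g^i$ acts on
$A_p$ as $\gamma^{-ip}$, and $\e(L_{ij})=0$ unless $i=j$. Hence
\[
\eta(ab)=\eta(a)\e(b)+\gamma^{-jp}\e(a)\eta(b)
\qquad(a\in L_{ij},\ b\in L).
\]
Put $\partial=(\id\ot\eta)\D$. Then $\D\partial=(\id\ot\partial)\D$ and
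$\e\partial=\eta$. By \eqref{bigr},
$\partial(L_{ij})\subseteq L_{i,j-p}$ and
\[
\partial(ab)=\partial(a)b+\gamma^{-jp}a\,\partial(b)
\qquad(a\in L_{ij},\ b\in L).
\]
The map $\partial$ kills the subcoalgebras $L_{ii}$. So it is $C$-linear
and commutes with right multiplication by $g$.

It follows that $I=\partial(A_p)$ is an ideal of $C$. Take $a\in A_p$ with
$\eta(a)=1$. The tensor $\D(\partial a)=(\id\ot\partial)\D(a)$ lies in
$C\ot C$, so only the component of $\D(a)$ in $C\ot A_p$ contributes to
it. Thus $\D(\partial a)\in C\ot I$, and the antipode axiom gives
$1=\e(\partial a)\in I$. Choose $y\in A_p$ with $\partial(y)=1$. This
proves (1).

Now apply $\partial$ to the equation $ay=ya$, where $a\in A_j$. We get
\begin{equation}\label{key}
(1-\gamma^{-p^2})\,y\,\partial(a)=(1-\gamma^{-jp})\,a.
\end{equation}
For $j=1$ and $a\neq0$ the right side is nonzero, so $\gamma^{-p^2}\ne1$.
Both (2) and (3) now follow from \eqref{key}.
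\end{proof}

\begin{proposition}\label{Lstr}
The essential degrees form a fraction $m_1,\dots,m_\theta$ of $m$. There
are $y_i\in A_{m_i}$ and group-like elements $h_i\in Cg^{m_i}$ such that
\[
A_k=C\by^k\quad(k\in\Z_m),\qquad \D(y_i)=1\ot y_i+y_i\ot h_i.
\]
They can be chosen so that the following hold.
\begin{enumerate}
\item If $H$ is additive, then $g^m=1$, $h_i=g^{m_i}$ and $y_i^{e_i}=x$.
\item If $H$ is multiplicative, then $y_i^{e_i}=1-h_i^{e_i}\neq0$, and
$L\cong B(\um,\omega,\gamma;\ud)$, where $g^m=x^\omega$ and
$h_i=x^{d_i}g^{m_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\neq p'$ be essential. If $pp'\neq0$, then Lemma~\ref{der}(3) gives
$A_{p'}=A_pA_{p'-p}\subseteq(A^+)^2$, a contradiction. So $pp'=0$.

Let $N\subseteq\Z_m$ be the subgroup generated by the essential degrees,
and let $J$ be the ideal of $A$ generated by the $A_j$ with $j\notin N$.
Such an $A_j$ is spanned by products of two homogeneous elements of
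$A^+$, and in each product one factor has degree outside $N$. So
$J=A^+J$. As $A$ is a noetherian domain, Nakayama's lemma gives $J=0$.
Hence $N=\Z_m$, and the essential degrees form a fraction.

Let $y_i$ and $\partial_i$ be given by Lemma~\ref{der} for $p=m_i$. If
$k_i\neq0$, then $A_k=y_iA_{k-m_i}$ and $\partial_i$ is injective on
$A_k$. By induction on $\sum k_i$ we get $A_k=C\by^k$. We also see that
the common kernel of the $\partial_i$ on $L$ is $\bigoplus_jL_{jj}$.

Fix $i$ and write $y=y_i$, $p=m_i$. For every $l$ we have
$\partial_l(y)=\delta_{il}$, and hence
\[
(\id\ot\partial_l)\bigl(\D(y)-1\ot y\bigr)
=\D(\partial_ly)-1\ot\partial_ly=0.
\]
So $\D(y)-1\ot y\in L\ot\bigoplus_jL_{jj}$. By \eqref{bigr}, this means
that $\D(y)=1\ot y+F(y\ot g^p)$ with $F\in C\ot C$. Coassociativity, read
in $C\ot A_p\ot L_{pp}$, gives $(\D\ot\id)(F)=1\ot F$. Applying
$\id\ot\e\ot\id$ shows that $F\in1\ot C$. Thus $\D(y)=1\ot y+y\ot h_i$
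with $h_i\in Cg^p$, and $h_i$ is group-like by the coalgebra axioms.

Finally, $y_ih_i=\gamma^{m_i^2}h_iy_i$, so the nonzero element
$y_i^{e_i}$ of $C$ satisfies \eqref{power}. If $C=\kk[x]$, the only
group-like of $C$ is $1$, and $y_i^{e_i}$ is a scalar multiple of $x$. If
$C=\kk[x^{\pm1}]$, it is a scalar multiple of $1-h_i^{e_i}$. Rescale
$y_i$ to make the scalar $1$. In case (2) we obtain a Hopf algebra map
$B(\um,\omega,\gamma;\ud)\to L$. It is bijective because the elements
$\by^kg^j$ form a $C$-basis of both sides.
\end{proof}

\section{The remaining case}

We now recover $H$ from $L$. Write $H_{11}=Cu$ with $\e(u)=1$. Since
$\sigma$ preserves $A_{m_i}=Cy_i$, it multiplies $y_i$ by a unit of $C$.
So
\begin{equation}\label{sy}
\sigma(y_i)=\xi_i^{-1}z_i^{-1}y_i,
\end{equation}
with $\xi_i\in\kk^\times$ and $z_i\in C$ group-like. Similarly
$gug^{-1}=cu$, where $c$ is a unit of $C$ with $\e(c)=1$. As $g$ commutes
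with $C$, the equation $g^m=1$ would give $c^m=1$, hence $c=1$. Thus
\begin{equation}\label{gu}
g^m=1\quad\Longrightarrow\quad gu=ug.
\end{equation}

\subsection{The coproduct of $u$}

\begin{lemma}\label{rigid}
Let $X=\sum_{k\in\Z_m}X_k$ with $X_k\in H_{1,1+kt}\ot H_{1+kt,1}$. If
$X_0=0$ and $X\D(y_i)=\D(\sigma(y_i))X$ for all $i$, then $X=0$.
\end{lemma}

\begin{proof}
We show that $X_k=0$ by induction on $\sum k_i$. For $k\ne0$, choose $i$
with $k_i\neq0$; then $X_{k-m_i}=0$. In the equation for $y_i$, compare
the components whose first tensor factor lies in $H_{1,1+kt}$. This gives
\[
X_k(1\ot y_i)=(z_i^{-1}\ot\sigma(y_i))X_k.
\]
By Lemma~\ref{sigma}(2), the left side is
$\gamma^{-km_i}(1\ot\sigma(y_i))X_k$. Hence
$\bigl((\gamma^{-km_i}-z_i^{-1})\ot\sigma(y_i)\bigr)X_k=0$. Since
$\gamma^{-km_i}\ne1$, Lemma~\ref{sigma}(1) gives $X_k=0$.
\end{proof}

The tensor $\D(u)$ satisfies the commutation equations of the lemma, and
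its component of index $0$ is $u\ot u$ by Lemma~\ref{gl}. So it suffices
to exhibit one tensor with these two properties.

\subsection{Additive case}

\begin{proposition}\label{add}
If $H$ is additive, then $H\cong T(\um,t,\xi)$ for some $\um$ and $\xi$.
\end{proposition}

\begin{proof}
Here $z_i=1$, and $u$ commutes with $h_i=g^{m_i}$ by \eqref{gu}. So
Lemma~\ref{rigid} applies to $\D(u)-u\ot u$, and $u$ is group-like. Hence
$H=\bigoplus_{i=0}^{n-1}Au^i$. The group-like element $u^tg^{-1}$ lies in
$C$, so $u^t=g$. Thus $u^n=1$ and $h_i=u^{tm_i}$.

Since $\sigma$ preserves $C$ and $\e$, we have $xu=\xi_0ux$ for a scalar
$\xi_0$. Also $y_iu=\xi_iuy_i$, so $\xi_i^{e_i}=\xi_0$. By the Chinese
remainder theorem, $\xi\mapsto(\xi^{m/e_i})_i$ is a bijection from the
$m$th roots of $\xi_0$ to the tuples of $e_i$th roots of $\xi_0$. So we
can choose $\xi$ with $\xi^m=\xi_0$ and $\xi^{m/e_i}=\xi_i$. As $m$ and
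the $m/e_i$ have no common factor, $\xi$ has the same order as $\sigma$,
namely $n$.

The $m_i$ matter only modulo $m$, and $m_i\equiv r_im/e_i$ with
$(r_i,e_i)=1$. Choosing $m_0>0$ with $m_0\equiv r_i\pmod{e_i}$ for all
$i$, we may assume that $m_i=m_0m/e_i$. Sending the generator $g$ of
$T(\um,t,\xi)$ to $u$ now gives the required isomorphism.
\end{proof}

\subsection{Multiplicative case}

\begin{proposition}\label{mult}
If $H$ is multiplicative, then $t\le2$. If $t=2$, then
$H\cong D(\um,\ud,\gamma)$ for some $\ud$.
\end{proposition}

\begin{proof}
The automorphism $\sigma|_C$ preserves $\e$, so $\sigma(x)=x^{\pm1}$. It
has order $t$, so $t\le2$. Assume that $t=2$.

\emph{Step 1: $H$ embeds in some $Q_f$.} Write $z_i=x^{d_i}$ and
$h_i^{e_i}=x^{\omega_i}$, where $\omega_i\neq0$. Applying $\sigma$ to
$y_i^{e_i}=1-x^{\omega_i}$ and using \eqref{sy}, we get
\[
\xi_i^{-e_i}x^{-e_id_i}(1-x^{\omega_i})=1-x^{-\omega_i}.
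\]
So $\omega_i=e_id_i$ and $\xi_i^{e_i}=-1$. From
$\sigma^2(y_i)=\gamma^{-m_i}y_i$ we get $\xi_i^2=\gamma^{m_i}$.

The group-like elements $z_i^{-1}h_i\in L_{m_i,m_i}$ have finite order.
Since the $m_i$ generate $\Z_m$, some product of their powers lies in
$L_{11}$, and we take this product as $g$. The only group-like of finite
order in $C$ is $1$. Hence $g^m=1$ and $h_i=z_ig^{m_i}$. So
$L=B(\um,0,\gamma;\ud)$, and $gu=ug$ by \eqref{gu}.

Write $u^2=fg$ with $f\in C$. Then $\e(f)=1$. Also $\sigma(f)=f$, because
$u$ commutes with $u^2$ and with $g$. Invert the nonzero central elements
of $H$. Each nonzero $H_{ij}$ becomes a one-dimensional $K$-space, spanned
by some $\by^kg^l$ or $\by^kg^lu$. The resulting algebra is therefore the
algebra $Q_f$ of Subsection~\ref{ssD}.

\emph{Step 2: the coproduct.} The $k$th summand of $\Phi_0$ lies in
$KH_{1,1+2k}\ot KH_{1+2k,1}$. Choose a nonzero central $c$ with
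$(c\ot c)\Phi_0\in H\ot H$. By Lemma~\ref{Phi}, Lemma~\ref{rigid} applies
to $(c\ot c)(\D(u)-\Phi_0)$. Hence
\[
\D(u)=\sum_ku_k\ot u_{-k}g^k.
\]
Each summand is a homogeneous component of $\D(u)$, so $u_k\in H$ for
all $k$.

\emph{Step 3: $H=D$.} The antipode axiom gives
$1=\sum_ku_kS(u_{-k}g^k)$, with $S(u_{-k}g^k)\in H^l_{-1}$. Multiplying
on the right by $H^l_1$ and using \eqref{rel}, we find
\[
H^l_1=\sum_ku_kA=\bigoplus_kCu_k.
\]
Now take the components in $H_{22}$ of the equation $H^l_1H^l_1=H^l_2$.
By \eqref{opp} and $\sum_kP_k=1$,
\[
Cg=\sum_kCu_ku_{-k}=\frac f{P_0}\,Cg.
\]
So $f/P_0$ is a unit of $C$. Its counit is $1$, so $f=x^{-s}P_0$ for some
$s\in\Z$, and $\sigma(f)=f$ gives \eqref{parity}. Therefore
$H=L\oplus\bigoplus_kH^l_1g^k$ is the subalgebra $D(\um,\ud,\gamma)$ of
$Q_f$.

The two coproducts agree on $L$ and on $u$. Every element of $H$ has a
nonzero $C$-multiple in $L+Lu$, so they agree everywhere by
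Lemma~\ref{sigma}(1).
\end{proof}

\section{Main result and consequences}

\subsection{Main result}

\begin{theorem}\label{main}
A Hopf algebra is prime of GK-dimension one and satisfies \emph{(Hyp1)}
and \emph{(Hyp2)} if and only if it is isomorphic to one of the Hopf
algebras
\[
T(\um,t,\xi),\qquad B(\um,\omega,\gamma;\ud),\qquad D(\um,\ud,\gamma)
\]
of Section 4.
\end{theorem}

\begin{proof}
Section 4 shows that these Hopf algebras have the stated properties.
Conversely, let $H$ have them. If $H$ is additive, apply
Proposition~\ref{add}. If $H$ is multiplicative and $t=1$, apply
Proposition~\ref{Lstr}(2) to $H=L$. Otherwise apply
Proposition~\ref{mult}.
\end{proof}

\subsection{Comparison with Liu's list}

\begin{proposition}\label{compare}
Let $H$ be as in Theorem~\ref{main}. If $H$ is additive, it is isomorphic
to one of the Hopf algebras of \cite[Section 4]{Li}. If $H$ is
multiplicative, this holds if and only if $h_1,\dots,h_\theta$ are
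positive powers of a single group-like element of $L$.
\end{proposition}

\begin{proof}
The additive case is Proposition~\ref{add}. Let $H$ be multiplicative. If
$m=1$, then $H$ is $\kk[x^{\pm1}]$ or the infinite dihedral group algebra,
and both occur in \cite{Li}. So let $m>1$.

Suppose that $h_i=w^{m_i'}$, with $w\in L$ group-like and $m_i'>0$. Then
$w\in L_{cc}$ for some $c$, and $c$ is a unit of $\Z_m$ because
$cm_i'\equiv m_i$. Lift $c$ to a unit of $\Z_n$ and replace $\zeta$ by
$\zeta^c$. This divides all degrees by $c$, so we may assume that
$w\in L_{11}$ and $m_i=m_i'$. Taking $g=w$ gives
$L=B(\um,\omega,\gamma;0)$ with $\omega\ne0$. After inverting $x$ if
necessary, $\omega>0$. If $t=2$, the element $g$ chosen in the proof of
Proposition~\ref{mult} is $x^{-d}w$, where $md=\omega$. So $d_i=dm_i$,
and Remark~\ref{dict}(3) applies.

For the converse, call a group-like element $h$ a \emph{weight} if
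$\D(a)=1\ot a+a\ot h$ for some $a$ outside the span of the group-likes.
We claim that the weights of $B$ and of $D$ are exactly the $h_i$. The
coalgebra $D$ is the direct sum of $B$ and of matrix coalgebras of size
$m>1$, so it suffices to treat $B$. Its group of group-likes is $G$,
since it is generated by $G$ and the skew primitive elements $y_i$. By
(F4), for $w\in G$,
\[
\D(\by^kw)=\sum_{l:\ l_i\le k_i}c_{kl}\,
\by^lw\ot\by^{k-l}\mathbf h^lw,\qquad c_{kl}\in\kk^\times.
\]
Distinct basis elements $\by^kw$ contribute disjoint sets of basis
tensors. So if $\D(a)=1\ot a+a\ot h$ and $\by^kw$ occurs in $a$ with
$k\ne0$, then $w=1$, $\by^k=y_i$ and $h=h_i$ for some $i$. This proves
the claim.

In the families $B$ and $D$ of \cite{Li}, the weights are therefore
positive powers of one group-like element. The algebras $T$ have only
finitely many group-likes, so none of them is isomorphic to $H$.
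\end{proof}

\begin{example}\label{ex}
Let $\gamma$ be a primitive sixth root of unity.

(1) The Hopf algebra $B((3,4),1,\gamma;(0,-1))$ is generated by
$g^{\pm1}$ and commuting elements $y_1,y_2$, with
\begin{gather*}
y_1g=-gy_1,\qquad y_2g=\gamma^4gy_2,\qquad
y_1^2=1-g^6,\qquad y_2^3=1-g^{-6},\\
\D(y_1)=1\ot y_1+y_1\ot g^3,\qquad \D(y_2)=1\ot y_2+y_2\ot g^{-2}.
\end{gather*}
It is prime of GK-dimension one and PI-degree $6$, and it satisfies
(Hyp1) and (Hyp2). Its weights $g^3$ and $g^{-2}$ are not positive powers
of one element. So it is a counterexample to \cite[Theorem 7.1]{Li}.

(2) Allowing negative $m_i$ would not complete the list. For $\um=(3,2)$
and $\ud=(2,1)$, both $B(\um,0,\gamma;\ud)$ and $D(\um,\ud,\gamma)$ are
defined. Their weights are $h_1=x^2g^3$ and $h_2=xg^2$. These have
infinite order, while $h_1h_2^{-2}$ has order $6$. So they do not lie in
a cyclic group.
\end{example}

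\begin{remark}
The missing algebras are lost in the proof of
\cite[Proposition 5.7]{Li}. The coefficient called $C^{0n_i}_{n_in_i}$
there, which is $F$ in the proof of our Proposition~\ref{Lstr}, is
asserted to be $1$. In the multiplicative case, coassociativity gives
only $F=1\ot x^{d_i}$. A change of $g$ removes this factor when
$\theta=1$, but not in general.
\end{remark}

\subsection{The regular case}
The condition in Proposition~\ref{compare} holds trivially when
$\theta\le1$. So the statement of \cite{Li} needs no change when, for
instance, the PI-degree is a prime power.

The same is true for a prime regular Hopf algebra $H$ of GK-dimension
one. By \cite[Theorem 7.1]{LWZ} and \cite[Theorem 2.5]{BZ}, the character
given by the homological integral has order equal to the PI-degree of
$H$, and its invariant components are Dedekind domains. Then
$A^+/(A^+)^2$ is one-dimensional, so there is at most one essential
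degree. Thus $\theta\le1$, and in the multiplicative case with $\theta=1$
we may take $w=h_1$ and $m_1=1$ in the proof of
Proposition~\ref{compare}. It follows that $H$ is $\kk[x]$,
$\kk[x^{\pm1}]$, the infinite dihedral group algebra, an
infinite-dimensional Taft algebra, a generalized Liu algebra, or one of
the algebras $D(m,d,\xi)$. This is the classification of \cite{BZ} and
\cite{WLD}.

\end{document}
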